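# Counting zeros: a short proof of the packing characterization of optimal locally repairable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Cheng, Fan and Tang characterized optimal systematic codes with information $(r,\delta)_c$-locality in terms of packings. Their central theorem says that, under any of three sets of conditions, such a code has exactly $\lceil k(\delta-1)/r\rceil$ check columns of weight at most $r$. We give a short proof, with no auxiliary lemma, by counting the zeros of the generator matrix. We also determine exactly for which triples $(k,r,\delta)$ the conclusion holds. In particular, the original statement needs a correction at some boundary values, for which we give counterexamples. The rest of the characterization follows in a few lines.

## 1. Introduction

### 1.1 Definitions

Fix integers $1\le r\le k$ and $\delta\ge2$, and put
$$
t=\delta-1,\qquad N=\left\lceil \frac{kt}{r}\right\rceil,\qquad s=Nr-kt .
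$$
Thus $0\le s\le r-1$. The elements of $[k]=\{1,\dots,k\}$ are called *points*.

Let $\mathcal C$ be a linear $[n,k,d]_q$ code with generator matrix $G=(I_k\mid P)$. A column of $P$ is *partial* if its weight is at most $r$. Let $n_1$ be the number of partial columns, and let $S_1,\dots,S_{n_1}\subseteq[k]$ be their supports.

As in [1, Definition 8], $\mathcal C$ has *information $(r,\delta)_c$-locality*, or simply *locality*, if for each point $i$ there is a set $J_i\subseteq[n_1]$ of size $t$ such that

- $i\in S_j$ for all $j\in J_i$, and
- the sets $S_j\setminus\{i\}$, $j\in J_i$, are pairwise disjoint.

So each information symbol has $t$ disjoint repair groups of size at most $r$, each containing one check symbol. A code with locality is *optimal* if
$$
d=n-k-N+t+1. \tag{1}
$$
Rawat, Papailiopoulos, Dimakis and Vishwanath [2, Theorem 1] showed that $d$ can never be larger.

A *packing* is an indexed family of subsets of $[k]$, called blocks, such that any two distinct points lie together in at most one block. The *degree* of a point in a family is the number of members containing it. The family is *$t$-regular* if all degrees equal $t$.

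### 1.2 The known result

The central theorem of Cai, Cheng, Fan and Tang is the following. All numbering and comments refer to the arXiv text of [1]; I have not consulted the journal version.

> **[1, Theorem 2], as printed.** An optimal code has $n_1=N$ if one of the following holds, where $\kappa=k-r$.
>
> - **C1.** $\delta\ge4$.
> - **C2.** $\delta=3$, and $k\ge2r$ or $r/3\le\kappa<r/2$ or $2r/3\le\kappa<r$.
> - **C3.** $\delta=2$, and $k\ge2r$ or $r/2\le\kappa<r$.

They combine it with a deletion algorithm to conclude that the supports $S_j$ of an optimal code are within $r-1$ deletions of a packing [1, Theorems 1 and 3]. Conversely, they construct optimal codes from packings [1, Theorems 4 and 5].

Earlier, Gopalan, Huang, Simitci and Yekhanin [3] proved a structure theorem for the case $\delta=2$, $r\mid k$. Later papers, such as [4, 5], give further bounds and constructions. I know of no proof of the theorem above other than the one in [1].

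That proof has three stages:

1. It introduces the minimum degree $\Delta$ of the supports and traps $n_1$ between two expressions involving ceilings.
2. It compares differences of ceilings over several ranges of $k/r$.
3. For $\delta\ge4$ it invokes a separate lemma [1, Lemma 6], which bounds $k$ from below by comparing the repair groups of two symbols and controlling their overlap.

### 1.3 What is new

**Theorem A.** *An optimal code has $n_1=N$, except possibly in the following cases:*

- **E1.** $\delta=2$ *and* $k\le 3r/2$;
- **E2.** $(k,r,\delta)=(5,3,3)$;
- **E3.** $k=r=1$.

**Theorem B.** *For every triple $(k,r,\delta)$ in* E1–E3 *there is an optimal code, over a suitable finite field, with $n_1=N+1$.*

The main contribution is the proof of Theorem A, which replaces all three stages by one chain of inequalities, (4) below. Its two ingredients are already used in [1]: the rows of $G$ are codewords, and disjoint subsets of a $(k-1)$-set have total size at most $k-1$. The new step is to count the zeros in all the partial columns at once. The two ingredients then bound the same quantity from opposite sides.

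Theorem A covers every triple satisfying C1, C2 or C3, apart from

- $k=r=1$ in C1, a degenerate case;
- $(k,r)=(5,3)$ in C2;
- $k=3r/2$ in C3.

By Theorem B, the printed statement is false for these triples. Hence Theorem A proves [1, Theorem 2] for every triple for which it is true. It also removes the interval conditions from C2.

Section 3 derives the packing structure, replacing the deletion algorithm by an explicit formula. Section 4 proves Theorem B. Section 5 includes the converse constructions, so that both directions of the characterization are proved here. No outside result is used in any proof.

## 2. Proof of Theorem A

Every point lies in at least $t$ of the sets $S_j$. So $n_1r\ge kt$, and $n_1\ge N$. Suppose that $n_1\ge N+1$, and put
$$
D=\sum_{j=1}^{n_1}\bigl(r-|S_j|\bigr),
$$
a sum of nonnegative terms.

Each row of $G$ has weight at least $d$. By (1), each row of $P$ therefore has at most $(n-k)-(d-1)=N-t$ zeros. The partial columns contain exactly $n_1(k-r)+D$ zeros. Hence
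$$
(N+1)(k-r)+D\le k(N-t),\qquad\text{that is,}\qquad k-r+D\le s. \tag{2}
$$
For any point $i$, the sets $S_j\setminus\{i\}$ with $j\in J_i$ are disjoint, so
$$
k-1\ \ge\ \sum_{j\in J_i}\bigl(|S_j|-1\bigr)\ \ge\ t(r-1)-D. \tag{3}
$$
Together, (2) and (3) give
$$
\boxed{\,(t-1)(r-1)\ \le\ k-r+D\ \le\ s\ \le\ r-1.\,} \tag{4}
$$
In particular $k<2r$. If $r=1$, this is E3. If $r\ge2$, then (4) forces $t\le2$.

- If $t=1$, then $N\le2$. So $k-r\le s\le 2r-k$, which is E1.
- If $t=2$, equality holds throughout (4), and hence in (3) for every $i$. An index $j$ with $|S_j|<r$ would then belong to every $J_i$, giving $|S_j|=k\ge r$, a contradiction. So $D=0$, $k=2r-1$ and $s=r-1$. Now $Nr=2k+s=5r-3$, so $r$ divides $3$. Thus $r=3$ and $k=5$, which is E2. ∎

For $k\ge2r$, and for $\delta\ge4$ with $k\ge2$, the proof is already complete at (4).

**Remark.** The same count proves the distance bound of [2]. For any code with locality, each row of $P$ has at most $z=n-k-d+1$ zeros. Therefore
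$$
kz\ \ge\ N(k-r)\ =\ k(N-t)-s\ >\ k(N-t-1).
$$
So $z\ge N-t$, which says that $d\le n-k-N+t+1$.

## 3. From codes to packings

To obtain a packing, keep each point only in the columns that it uses for its own repair.

**Proposition C** (cf. [1, Theorem 1 and Corollary 1]). *If $\mathcal C$ has locality, then the sets*
$$
B_j=\{\,i\in[k]: j\in J_i\,\}\subseteq S_j,\qquad j\in[n_1],
$$
*form a $t$-regular packing. They still form a packing if one chosen point $i_0$ is restored to any of the blocks from which it was removed.*

*Conversely, if the supports $S_j$ form a packing with all degrees at least $t$, then $\mathcal C$ has locality.*

*Proof.* The point $i$ lies in exactly $|J_i|=t$ of the sets $B_j$. Suppose that, before or after restoring $i_0$, two blocks with indices $j\ne l$ share two points. One of these points, say $i$, is not $i_0$. Then $j,l\in J_i$, so $S_j\cap S_l=\{i\}$, a contradiction.

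For the converse, let $J_i$ index any $t$ supports containing $i$. ∎

If all $n_1$ blocks are required to be nonempty, as in [1], replace each empty block by a singleton. The result is a packing with all degrees at least $t$. The converse in [1, Theorem 1] leaves the relation between the packing and the code implicit. We have stated it in the form in which it is used there.

**Corollary D** (cf. [1, Theorem 3 and Corollaries 2 and 3]). *Let $\mathcal C$ be optimal, with $(k,r,\delta)$ outside* E1–E3. *Let $\delta_i$ be the degree of $i$ in the family $(S_j)$.*

1. *At most $s$ points have $\delta_i>t$.*
2. *Deleting at most $s$ elements in total from the supports gives a $t$-regular packing with exactly $N$ blocks, all nonempty. At most $\max(s-1,0)$ deletions give a packing with all degrees at least $t$.*
3. *If $s=0$, the supports form a $t$-regular packing with all blocks of size $r$.*
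4. *If $s=1$, the supports form a packing with $N$ blocks. Either all blocks have size $r$, or the packing is $t$-regular with one block of size $r-1$ and all others of size $r$.*

*Proof.* We have $n_1=N$ by Theorem A, and $\sum_i\delta_i=\sum_j|S_j|$. Hence
$$
\sum_{i=1}^k(\delta_i-t)+\sum_{j=1}^{N}\bigl(r-|S_j|\bigr)=s. \tag{5}
$$
All terms are nonnegative integers, which gives part 1.

Passing from $(S_j)$ to $(B_j)$ takes $\sum_i(\delta_i-t)\le s$ deletions. No $B_j$ is empty, because $\sum_j|B_j|=kt>(N-1)r$. By Proposition C, any one deletion can be undone without destroying the packing. This gives part 2.

In particular, the supports themselves form a packing when $s\le1$. The degrees and block sizes in parts 3 and 4 can be read off from (5). ∎

## 4. Proof of Theorem B

**Case E1.** Here $t=1$. Note first that $d=3$ whenever all rows of $P$ have weight $2$ and no two are proportional. Indeed, a message of weight $1$ gives a codeword of weight $3$. A message of weight $2$ gives a nonzero check part. Every other nonzero message already has weight at least $3$.

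Choose $q>k$ and distinct nonzero elements $a_1,\dots,a_k\in\mathbb F_q$.

If $k=r$, let the rows of $P$ be $(1,a_i)$. Then $N=1$, $n-k=n_1=2$ and $d=3$.

If $r<k\le3r/2$, then $3(k-r)\le k$. So we can partition $[k]$ into sets $Z_1,Z_2,Z_3$, each of size at least $k-r$. Let $P$ have three columns. For $i\in Z_j$, let row $i$ have $0$ in column $j$ and the entries $1,a_i$, in that order, in the other two columns. Column $j$ has weight $k-|Z_j|\le r$. Thus $N=2$, $n-k=n_1=3$ and $d=3$.

In both cases every point lies in some $S_j$, so the code has locality, and (1) holds.

**Case E2.** Work over $\mathbb F_2$. Index the rows and columns of $P$ by $\mathbb Z/5\mathbb Z$, and let $S_j=\{j-1,j,j+1\}$:
$$
P=\begin{pmatrix}
1&1&0&0&1\\
1&1&1&0&0\\
0&1&1&1&0\\
0&0&1&1&1\\
1&0&0&1&1
\end{pmatrix}.
$$
Since $S_{i-1}\cap S_{i+1}=\{i\}$, the code has locality with $r=3$ and $t=2$.

All rows of $G$ have weight $4$, so all codewords have even weight. A codeword of weight $2$ would require two equal rows of $P$, and there are none. Hence $d=4$. Here $N=\lceil10/3\rceil=4$, and (1) reads $4=10-5-4+3$. So the code is optimal, and $n_1=5$.

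**Case E3.** The repetition code of length $t+2$ has $N=t$, $d=t+2$ and $n_1=t+1$. It has locality and satisfies (1). ∎

**Remark.** The proof in [1] asserts that
$$
\lceil k(t+l)/r\rceil-\lceil kt/r\rceil>l\qquad\text{for all } l\ge1
$$
under C2 or C3. In fact equality holds for $l=1$ when $(t,k/r)$ is $(1,3/2)$, $(2,4/3)$ or $(2,5/3)$. Theorems A and B settle these endpoints. The conclusion fails at the first, holds at the second, and fails at the third only for $r=3$.

## 5. From packings to codes

For completeness we verify the two constructions of [1]. No novelty is claimed for them. The second uses the column splitting of Pyramid codes [6], as adapted in [2].

The *update-efficiency* of a systematic code is the largest row weight of $G$. It is called optimal if it equals $d$.

**Construction A** ([1, Theorem 4]). *Take a packing with $b$ blocks, each of size at most $r$, and with minimum degree $t$. Let $P$ be its point–block incidence matrix over any finite field. Then the code has locality and $d=t+1$. It is optimal if and only if $b=N$. Its update-efficiency is optimal if the packing is regular.*

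*Proof.* Locality follows from Proposition C. Row $i$ of $G$ has weight one more than the degree of $i$, so $d\le t+1$.

Let $x$ be a message with $x_i\ne0$. For each $j\in J_i$, either the $j$th check symbol is nonzero, or $x$ is nonzero somewhere on $S_j\setminus\{i\}$. This gives $t$ further nonzero coordinates, all distinct. So $d=t+1$.

Equation (1) now reads $b=N$. If the packing is regular, every row of $G$ has weight $d$. ∎

**Construction B** ([1, Theorem 5]). *Let $(I_k\mid Q)$ generate a $[k+h,k,h+1]_q$ MDS code, with $h\ge t$. Take a packing with $b$ blocks, each of size at most $r$, whose blocks are divided into $t$ partitions of $[k]$. For $l=1,\dots,t$, replace column $l$ of $Q$ by its restrictions to the blocks of the $l$th partition, padded with zeros.*

*The new code has locality, length $k+h-t+b$, distance $h+1$ and optimal update-efficiency. It is optimal if and only if $b=N$.*

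*Proof.* Each row of $(I_k\mid Q)$ has weight at least $h+1$, so $Q$ has no zero entry. The supports of the new columns are therefore exactly the blocks. The $t$ blocks through each point give locality. Every row of the new generator matrix still has weight $h+1$.

Summing the coordinates that belong to each partition sends a codeword to the MDS codeword with the same message. This does not increase its weight. Hence $d=h+1$, and (1) again reads $b=N$. ∎

Combining the two directions gives an existence criterion with no exceptional parameters.

**Corollary E.** *Let $1\le r\le k$ and $\delta\ge2$, and let $q$ be any prime power. An optimal code over $\mathbb F_q$ with parameters $(k,r,\delta)$ exists, for some length $n$, if and only if there is a $t$-regular packing on $[k]$ with exactly $N$ blocks, all nonempty and of size at most $r$.*

*Proof.* Such a packing gives an optimal code by Construction A. Outside E1–E3, an optimal code gives such a packing by Corollary D.

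In the exceptional cases the packing always exists:

- For E1, partition $[k]$ into $\lceil k/r\rceil$ sets of size at most $r$.
- For E2, take $\{1,2,3\},\{1,4,5\},\{2,4\},\{3,5\}$.
- For E3, take $t$ copies of $\{1\}$. ∎
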